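\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\sv}{{\mathbf s}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ord}{{\rm ord}}
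\newcommand{\RG}{{\bf R}\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title[Bernstein-Sato Polynomials]
{Bernstein-Sato Polynomials of Hypersurface Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of M.~Saito, the roots of the Bernstein-Sato polynomial of a hyperplane arrangement exceed $-2$, however many hyperplanes there are. We extend this to arbitrary hypersurfaces. If the irreducible factors of a polynomial in $n$ variables have degree at most $e$, then every root is at least $-\max(2,n-n/e)$, and we find the optimal bound for each $n$, $e$ and each degree of the hypersurface. Nothing is assumed about the singularities, the number of factors, or their multiplicities. We also show that the bound $-2$ holds for any divisor on a smooth $n$-fold whose intersections of at most $n-2$ components are smooth, and that the optimal bound for arbitrary unions of smooth hypersurfaces is $-(n+1)/2$ if $n\ges 3$. The proofs use a reduction to subarrangements for the multivariate $V$-filtration, and a vanishing theorem for logarithmic forms.
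\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bs\nin
Let $X$ be a smooth connected complex affine variety of dimension $n\ges 2$, and let $f$ be a nonzero non-invertible function on $X$, possibly with multiple factors. We write $D$ for the reduced hypersurface $f^{-1}(0)$, and $D_1,\dots,D_r$ for its irreducible components. The polynomials $b(s)$ with $b(s)f^s\in\D_X[s]f^{s+1}$ form a nonzero ideal, whose monic generator is the Bernstein-Sato polynomial $b_f(s)$, see \cite{Be}. As in \cite{Sa2}, we write $R_f$ for the set of roots of $b_f(-s)$ and $m_{\al}$ for the multiplicity of $\al\in R_f$. One has $R_f\subset\Q_{>0}$ by \cite{Ka}, and $m_{\al}\les n$. The general upper bound for the roots is due to M.~Saito \cite{Sa1}:
$$\max R_f\les\max(1,n-\widetilde{\al}_f),
\leqno(0.1)$$
where $\widetilde{\al}_f$ is the minimal exponent of $f$. This bound approaches $n$ when many components pass through one point. For a reduced central hyperplane arrangement of degree $d$ and effective dimension $n$, however, Saito proved \cite[Theorem~1]{Sa2}:
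$$\max R_f<2-\tfrac{1}{d},\qquad m_1=n.
\leqno(0.2)$$
\sk
Bath \cite{Ba1} gave another proof of this inequality, and extended it to non-reduced arrangements and to Bernstein-Sato ideals. The roots are known for generic arrangements \cite{Wa} and for reduced arrangements in $\C^3$ \cite{Ba2}, and the $n/d$-conjecture was proved recently in \cite{DaYa}, \cite{Wu}. For non-linear hypersurfaces, the inclusion $R_f\subset(0,2)$ is known for plane curves and for certain free divisors \cite{Na}. It is a hypothesis in the formula of Bath and Dakin for the Hodge filtration \cite{BaDa}.
\sk
We show that the inequality in (0.2) is the first case of an estimate which holds for every polynomial, and is uniform in the number of components.
\ms\vbox{\nin
{\bf Theorem~1.} {\it Assume $X=\C^n$, $d:=\deg D\ges 2$, and $\deg D_i\les e$ for all $i$. Then
$$\max R_f\les\begin{cases}2-\frac{2}{d}&\text{if $e=1$ or $n=2$},\\[2pt]
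2-\frac{1}{d}&\text{if $(n,e)=(3,2)$},\\[2pt]
n-\frac{n}{e}&\text{otherwise}.\end{cases}$$
The bound is attained for every $n\ges 2$, $e\ges 1$ and $d\ges\max(e,2)$.}}
\ms
For instance, the roots of $b_f(s)$ exceed $-2$ for any union of quadrics in $\C^3$, and they are at least $-2$ for any union of cubics in $\C^3$ or of quadrics in $\C^4$.
\sk
The condition on the degrees can be replaced by a local one.
\ms\vbox{\nin
{\bf Theorem~2.} {\it {\rm (i)} Assume that every intersection of at most $n-2$ of the $D_i$, with its reduced structure, is smooth or has only quotient singularities. Then $\max R_f<2$.
\sk\nin
{\rm (ii)} For any $f$, we have $m_1=n$ if some intersection of the $D_i$ has an isolated point.}}
\ms
No transversality is required in (i). It applies to toric arrangements, and to every union of smooth surfaces in a threefold. The number $n-2$ cannot be lowered, see (5.2). Part (ii) is elementary, and is included to complete the extension of (0.2). For smooth components with singular intersections we have the following.
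\ms\vbox{\nin
{\bf Theorem~3.} {\it Let $1\les\nu\les n-2$, and assume that any $\nu$ or fewer of the $D_i$ form a divisor with simple normal crossings. Then
$$\max R_f\les\frac{n+\nu}{\nu+1},$$
and this constant is optimal. In particular, $\max R_f\les\frac{n+1}{2}$ if $n\ges 3$ and the $D_i$ are smooth.}}
\ms
The starting point is the idea in \cite{ESV} and \cite[2.2]{Sa2} of calculating twisted de Rham cohomology by logarithmic forms without higher cohomology. For non-linear components the higher cohomology does not vanish in general. For $I\subset\{1,\dots,r\}$, let $\ell_I$ be the highest degree in which it occurs for the suitably twisted logarithmic forms of the subarrangement $\bigcup_{i\in I}D_i$. These numbers grow with $|I|$, and reach $n-1$ even for hyperplanes. The main step, Theorem~(2.3), shows that only the differences $\ell_I-|I|$ matter for the roots. They are bounded in terms of $e$ by the vanishing theorem (3.3).
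\sk
The lattices we use form the multivariate $V$-filtration of Sabbah \cite{Sab}, whose theory was recently developed by Davis and Yang \cite{DaYa}. The duality and freeness statements in Section~1 are special cases of their results. We give direct proofs, since we need the description by logarithmic forms. The method also applies to Bernstein-Sato ideals, for which the analogue of (0.1) is due to Guo and Xiang \cite{GuXi}, see Remark~(4.5)(i).
\sk
Section~1 constructs the lattices and relates them to $b_f(s)$. Section~2 contains the reduction to subarrangements, and Section~3 the vanishing theorem. The main theorems are proved in Section~4, except for the optimality, which is shown in Section~5.
\bs\bs
\vbox{\centerline{\bf 1. Logarithmic lattices}
\bs\nin
In this section we attach $\D$-modules to the logarithmic complexes on a resolution, and obtain a criterion for bounding $R_f$.}
\ms\nin
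{\bf 1.1.~Logarithmic forms.} Let $X$ be a smooth connected affine variety with \'etale coordinates $x_1,\dots,x_n$. Let $\Oc$ and $\D$ be its rings of functions and of differential operators, and put $\ddd x=\ddd x_1\wedge\dots\wedge\ddd x_n$. Let $f_1,\dots,f_r\in\Oc$ be nonzero, and set $h=f_1\cdots f_r$, $D=h^{-1}(0)$, $U=X\setminus D$. By a resolution we mean a projective morphism $\pi:Y\to X$ from a smooth variety which is an isomorphism over $U$, and such that $E=\pi^{-1}(D)$ is a divisor with simple normal crossings. For the components $E_{\si}$ of $E$ and $\sv=(s_1,\dots,s_r)$, set
$$L_{\si}(\sv)=\sum_i\ord_{E_{\si}}(f_i)\,s_i,\qquad\kappa_{\si}=1+\ord_{E_{\si}}(\ddd x).$$
Each $L_{\si}$ is a nonzero linear form with coefficients in $\N$. We put $\one=(1,\dots,1)$, and read inequalities between vectors coordinatewise. For $w\in\Q^r$, define
$$\Omega^p_w=\Omega^p_Y(\log E)\Bigl(-\sum_{\si}\lceil L_{\si}(w)\rceil E_{\si}\Bigr),$$
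$$\ell(w)=\max\{q\mid H^q(Y,\Omega^p_w)\ne 0\,\text{ for some }p\}.$$
Note that $\Omega^p_{w+a}\cong\Omega^p_w$ for $a\in\Z^r$. So the local vanishing theorem of Musta\c{t}\u{a} and Popa \cite[Corollary~C]{MuPo1} gives, for every $w$,
$$H^q(Y,\Omega^p_w)=0\quad\text{if}\quad p+q>n.
\leqno(1.1.1)$$
For a sufficiently small rational $\ep>0$, the exterior product is a perfect pairing
$$\Omega^p_w\otimes\Omega^{n-p}_{w^*}\to\om_Y\quad\text{with}\quad w^*:=\ep\one-w,
\leqno(1.1.2)$$
since $\lceil L_{\si}(w^*)\rceil=1-\lceil L_{\si}(w)\rceil$.
\ms\nin
{\bf 1.2.~The lattices $V^w$.} Let $A=\D[\sv]$, filtered by the total degree in $\dd_1,\dots,\dd_n$ and $s_1,\dots,s_r$. Its graded ring is $S=\Oc[\xi,\sv]$, where $\xi=(\xi_1,\dots,\xi_n)$. Write $\ff^{\sv}=\prod_if_i^{s_i}$, and consider the $A$-module
$$\M=\Oc[h^{-1}][\sv]\,\ff^{\sv},$$
with the filtration $F$ by the degree in $\sv$. For $a\in\Z^r$, let $t^a$ be the $\D$-linear automorphism $g(\sv)\ff^{\sv}\mapsto g(\sv+a)\ff^{\sv+a}$ of $\M$.
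\sk
Let $\Ec_w$ be the complex of sheaves of left $A$-modules on $Y$ having $A\otimes_{\Oc}\Omega^p_w$ in degree $p-n$, with differential
$$P\otimes\om\mapsto P\otimes\ddd\om+\sum_iPs_i\otimes\frac{\ddd f_i}{f_i}\wedge\om-\sum_jP\dd_j\otimes\ddd x_j\wedge\om.$$
Its $k$th filtration step is formed by the $F_{k+p-n}A\otimes_{\Oc}\Omega^p_w$. The graded complex is the Koszul complex
$$\K_w=\bigl(\C[\xi,\sv]\otimes_{\C}\Omega^{\bullet+n}_w,\,\eta\wedge\bigr)\quad\text{with}\quad\eta=\sum_is_i\frac{\ddd f_i}{f_i}-\sum_j\xi_j\,\ddd x_j.$$
Hypercohomology is calculated by a finite affine covering of $Y$. Set
$$V^w=H^0(Y,\Ec_w).$$
Restriction to $U$, followed by $P\otimes g\,\ddd x\mapsto P(g\ff^{\sv})$, defines an $A$-linear map $V^w\to\M$.
\ms\vbox{\nin
{\bf Proposition~1.3.} {\it The map $V^w\to\M$ is injective, and $V^w$ is free over $\C[\sv]$. For the filtration induced from $\M$, the $S$-module $G^w:=\Gr^FV^w$ is finitely generated, and
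$$G^w\cong\RG(Y,\K_w),
\leqno(1.3.1)$$
$$\Tor^S_j(G^w,\Oc)_k\cong H^{k-j}(Y,\Omega^{n-k}_w).
\leqno(1.3.2)$$
In particular, $V^w$ is generated over $A$ by $F_{\ell(w)}V^w$.}}
\ms\nin
{\it Proof.} Put $K_w=\RG(Y,\K_w)$. Its cohomology is finitely generated over $S$, and vanishes in positive degrees by (1.1.1). It is supported on the image $\Sigma\subset X\times\C^n\times\C^r$ of the zero locus of $\eta$, viewed as a section of the pull-back of $\Omega^1_Y(\log E)$.
\sk
We first estimate $\dim\Sigma$. Divide each stratum of $(Y,E)$ into finitely many smooth locally closed pieces $Y'$, each mapped submersively onto a smooth locally closed subvariety $X'\subset X$. If $\sv=0$ and $\eta$ vanishes at a point of $Y'$, then $\sum_j\xi_j\,\ddd x_j$ vanishes on the tangent space of the stratum, so $\xi$ is conormal to $X'$. Hence $\dim\Sigma\cap\{\sv=0\}\les n$. Since $\Sigma$ is closed and conic in $(\xi,\sv)$, we get for any linear subspace $\Lambda\subset\C^r$
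$$\dim\Sigma\cap\{\sv\in\Lambda\}\les n+\dim\Lambda.
\leqno(1.3.3)$$
In particular, $\Sigma$ has codimension at least $n$. If $\eta$ vanishes at a point of $E_{\si}$, then so does its residue $L_{\si}(\sv)$. So (1.3.3) also gives $\dim\Sigma\cap\{h=0\}<n+r$.
\sk
By (1.1.2) and Grothendieck duality, $K_w$ and $K_{w^*}$ are exchanged by the functor ${\bf R}{\rm Hom}_S(-,S)[n]$. This functor takes a complex with cohomology in degrees $\les 0$ and support of codimension $\ges n$ to a complex with cohomology in degrees $\ges 0$. Hence $K_w$ and $K_{w^*}$ are modules, and they are Cohen-Macaulay of pure dimension $n+r$. By the dimension estimates, $h$ is a nonzerodivisor on $K_w$, and the higher Koszul homology of $s_1,\dots,s_r$ on $K_w$ vanishes. As $K_w$ is non-negatively graded, it is free over $\C[\sv]$.
\sk
Since $K_w$ is concentrated in degree $0$, the filtered complex $\RG(Y,\Ec_w)$ is strict, and $K_w$ is the graded module of $V^w$. The graded map of $V^w\to\M$ is the injection $K_w\to K_w[h^{-1}]=\Gr^F\M$. So $V^w\to\M$ is injective and strict, which gives (1.3.1). A homogeneous $\C[\sv]$-basis of $K_w$ lifts to a basis of $V^w$. Finally, $\K_w\otimes_{\C[\xi,\sv]}\C$ has zero differential, and its part of degree $k$ is $\Omega^{n-k}_w[k]$. This gives (1.3.2), and the last assertion is the case $j=0$. \qed
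\ms
In the products below, $c$ runs over integers.
\ms\nin
{\bf Lemma~1.4.} {\it Let $w\in\Q^r$ and $a\in\Z^r$.
\sk\nin
{\rm (i)} We have $t^aV^w=V^{w+a}$.
\sk\nin
{\rm (ii)} If $w\les w'$, then $V^{w'}\subset V^w$, and the quotient is annihilated by
$$\prod_{\si}\,\prod_{L_{\si}(w)\les c<L_{\si}(w')}(L_{\si}(\sv)+c).$$
{\rm (iii)} We have $b\,\ff^{\sv+a}\in V^w$ for
$$b=\prod_{\si}\,\prod_{\kappa_{\si}+L_{\si}(a)\les c<L_{\si}(w)}(L_{\si}(\sv)+c).$$
In particular, $\ff^{\sv+a}\in V^w$ if $a\ges w$, and $\M$ is the union of the $V^w$.
\sk\nin
{\rm (iv)} Let $u\in\M$. If $bu\in V^w$ for all $b$ in a family of nonzero polynomials with greatest common divisor $1$, then $u\in V^w$.}
\ms\nin
{\it Proof.} For (i), use the isomorphism $\Ec_w\to\Ec_{w+a}$ given by $P(\sv)\otimes\om\mapsto P(\sv+a)\otimes\ff^a\om$.
\sk
For a divisor $B=\sum c_{\si}E_{\si}$, define $\Ec(B)$ as in (1.2) from the sheaves $\Omega^p_Y(\log E)(-B)$. We use the residue homotopy, as in \cite{De}. If $y$ is a local equation of $E_{\si}$ in coordinates adapted to $E$, then contraction with $y\dd_y$ defines an operator on $\Ec(B)/\Ec(B+E_{\si})$ which is independent of the coordinates. On this quotient the Lie derivative along $y\dd_y$ is $c_{\si}$, and the contractions of $\ddd f_i/f_i$ and $\ddd x_j$ are $\ord_{E_{\si}}(f_i)$ and $0$. By Cartan's formula, $L_{\si}(\sv)+c_{\si}$ is therefore homotopic to zero. So for $B'=\sum c'_{\si}E_{\si}\ges B$, the cokernel of $H^0(Y,\Ec(B'))\to H^0(Y,\Ec(B))$ is annihilated by
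$$\prod_{\si}\,\prod_{c_{\si}\les c<c'_{\si}}(L_{\si}(\sv)+c).$$
This gives (ii). For (iii), take $c'_{\si}=\lceil L_{\si}(w)\rceil$ and $c_{\si}=\min(c'_{\si},\kappa_{\si}+L_{\si}(a))$. Then $1\otimes\ff^a\ddd x$ is a global cocycle of $\Ec(B)$ with image $\ff^{\sv+a}$ in $\M$.
\sk
For (iv), express $u$ in a $\C[\sv]$-basis of $V^w$ with coefficients in $\C(\sv)$. The denominators divide every $b$. \qed
\ms\vbox{\nin
{\bf Proposition~1.5.} {\it Assume that, for some $\beta\in\Q_{>0}$,
$$V^{\beta\one}\subset A\,\ff^{\sv}.
\leqno(1.5.1)$$
Then $\max R_f<1+\beta$ for every $f=\ff^{\mu}$ with $\mu\in\Z_{>0}^r$.}}
\ms\nin
{\it Proof.} By (1.4)(i) we have $V^{\mu+\beta\one}\subset A\,\ff^{\sv+\mu}$. So (1.4)(iii) gives
$$\prod_{\si}\,\prod_{\kappa_{\si}\les c<L_{\si}(\mu+\beta\one)}(L_{\si}(\sv)+c)\cdot\ff^{\sv}\in A\,\ff^{\sv+\mu}.
\leqno(1.5.2)$$
Substitute $\sv=s\mu$. Every element of $R_f$ is then one of the numbers $c/L_{\si}(\mu)$, and these are less than $1+\beta L_{\si}(\one)/L_{\si}(\mu)\les 1+\beta$. \qed
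\bs\bs
\vbox{\centerline{\bf 2. Reduction to subarrangements}
\bs\nin
In this section we show how (1.5.1) can be verified by looking at all the subfamilies of $f_1,\dots,f_r$ together.}
\ms\nin
{\bf 2.1.~The graph module.} For $a\in\N^r$, put $|a|=\sum_ia_i$ and
$$u_a=\prod_is_i(s_i-1)\cdots(s_i-a_i+1)\cdot\ff^{\sv-a}.$$
The $u_a$ with $|a|\les k$ form an $\Oc[h^{-1}]$-basis of $F_k\M$. If $\one_i$ is the $i$th unit vector, then
$$s_iu_a=f_iu_{a+\one_i}+a_iu_a,\qquad\dd_ju_a=\sum_i(\dd_jf_i)\,u_{a+\one_i}.
\leqno(2.1.1)$$
So $\B:=\bigoplus_a\Oc u_a$ is an $A$-submodule of $\M$. (It is the direct image of $\Oc$ by the graph embedding.) We give it the induced filtration. We have
$$V^w\subset\B\quad\text{if}\quad w\in\Q_{>0}^r.
\leqno(2.1.2)$$
Indeed, it is enough to check that the coefficients of an element of $V^w$ are regular in codimension one, so we may assume $Y=X$. Then $V^w$ is a quotient of $A\otimes_{\Oc}\Gamma(X,\Omega^n_w)$, and $\Omega^n_w\subset\om_X$. Hence $V^w\subset A\,\ff^{\sv}\subset\B$.
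\sk
For each $I\subset\{1,\dots,r\}$, choose a resolution for the family $(f_i)_{i\in I}$. No compatibility between these choices is needed. We write $\B_I$, $V^w_I$, $G^w_I$, $\ell_I(w)$ for the objects attached to this family and to $w_I=(w_i)_{i\in I}$. For $I=\emptyset$ we have $V^w_I=\B_I=\Oc$ and $\ell_I(w)=0$. We regard $\B_I$ as an $A$-module on which the $s_i$ with $i\notin I$ act by zero. For $I\subset J$, setting $s_i=0$ for $i\in J\setminus I$ defines a filtered $A$-linear surjection
$$\tau:\B_J\to\B_I.$$
It sends $u_a$ to $u_a$ if $a$ is supported in $I$, and to $0$ otherwise.
\ms\nin
{\bf Lemma~2.2.} {\it If $w\in\Q_{>0}^r$, then $\tau(V^w_J)\subset V^w_I$.}
\ms\nin
{\it Proof.} We may assume $J=\{1,\dots,r\}$ and $I\ne\emptyset$. Let $u\in V^w$, and take an integer $k\ges\max_iw_i$. Since $V^0$ is finitely generated, it lies in $A\,\ff^{\sv-k_0\one}$ for some $k_0\ges 0$. Then $V^{(k+k_0)\one}\subset A\,h^ku_0$. By (1.4)(ii) we get $bu\in A\,h^ku_0$, where $b$ is a product of factors $L_{\si}(\sv)+c$ with $c\ges L_{\si}(w)>0$. Let $\bar b$ be obtained from $b$ by setting $s_i=0$ for $i\notin I$. Since $h^ku_0\in V^w_I$ by (1.4)(iii), we have $\bar b\,\tau(u)\in V^w_I$. Each factor of $\bar b$ is nonzero, and is non-negative at the point $-w_I$.
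\sk
On the other hand, $\tau(u)\in V_I^{-k'\one}$ for $k'\gg 0$. So (1.4)(ii) gives $b'\tau(u)\in V^w_I$, where each factor of $b'$ is negative at $-w_I$. The linear parts of all these factors have non-negative coefficients, so two non-constant factors can be proportional only with a positive ratio. Hence $\bar b$ and $b'$ are coprime, and (1.4)(iv) applies. \qed
\ms\vbox{\nin
{\bf Theorem~2.3.} {\it Let $w\in\Q_{>0}^r$ and $\ell\in\N$. Assume
$$\ell_I(w)\les|I|+\ell\quad\text{for every}\quad I\subset\{1,\dots,r\}.
\leqno(2.3.1)$$
Then $V^{w+\one}\subset A\cdot F_{\ell}\B$. In particular, $V^{w+(\ell+1)\one}\subset A\,\ff^{\sv}$.}}
\ms\nin
{\it Proof.} For a filtered $A$-module $M$, let $\Sp(M)$ be the Koszul complex, placed in degrees $\les 0$, of the $n+r$ commuting $A$-linear endomorphisms
$$P\otimes u\mapsto P\theta\otimes u-P\otimes\theta u\qquad(\theta=\dd_1,\dots,\dd_n,s_1,\dots,s_r)$$
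of $A\otimes_{\Oc}M$. This is the Spencer resolution of $M$. Let $\Sp_k(M)$ be the subcomplex of $A$-modules having $A\otimes_{\Oc}F_{k-j}M\otimes\bigwedge^j\C^{n+r}$ in degree $-j$. The $\Sp_k(M)$ exhaust $\Sp(M)$, the image of $H^0\Sp_k(M)$ in $M$ is $A\cdot F_kM$, and
$$H^{-j}\bigl(\Sp_k(M)/\Sp_{k-1}(M)\bigr)=A\otimes_{\Oc}\Tor^S_j(\Gr^FM,\Oc)_k.
\leqno(2.3.2)$$
We extend $\Sp$ and $\Sp_k$ to bounded filtered complexes by taking total complexes.
\sk
Using the maps $\tau$ with alternating signs, form the filtered complexes $\Cc\subset\Cc'$ with
$$\Cc^j=\bigoplus_{|I|=r-j}V^w_I,\qquad\Cc'^{\,j}=\bigoplus_{|I|=r-j}\B_I\qquad(0\les j\les r).$$
Here $\Cc$ is a subcomplex by Lemma~(2.2). The complex $\Cc'$ splits over $\Oc$ according to the index $a$ of $u_a$, and the summand of index $a$ is exact unless all the $a_i$ are positive. So the inclusion
$$\B^{\circ}:=\bigoplus_{a\ges\one}\Oc u_a\longrightarrow\Cc'$$
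is a filtered quasi-isomorphism, and $H^0\Cc=V^w\cap\B^{\circ}$.
\sk
The $s_i$ with $i\notin I$ act by zero on $G^w_I$. So $\Tor^S(G^w_I,\Oc)$ is the tensor product of the corresponding Tor over $\Oc[\xi,(s_i)_{i\in I}]$ with an exterior algebra on generators of bidegree $(1,1)$. By (1.3.2) we get
$$\Tor^S_j(G^w_I,\Oc)_k=0\quad\text{if}\quad k-j>\ell_I(w).$$
For $j=r-|I|$ this applies to every $k>r+\ell$, by (2.3.1). It then follows from (2.3.2) that $H^0\bigl(\Sp_k(\Cc)/\Sp_{k-1}(\Cc)\bigr)=0$ for $k>r+\ell$. Hence
$$H^0\Sp_{r+\ell}(\Cc)\to H^0\Sp(\Cc)=V^w\cap\B^{\circ}$$
is surjective. Its composition with the inclusion into $\B^{\circ}$ factors through $H^0\Sp_{r+\ell}(\Cc')=H^0\Sp_{r+\ell}(\B^{\circ})$. We thus obtain
$$V^w\cap\B^{\circ}\subset A\cdot F_{r+\ell}\B^{\circ}.$$
The left-hand side contains $s_1\cdots s_rV^w$. Since $u_{a+\one}=s_1\cdots s_r\,t^{-\one}u_a$, the right-hand side is $s_1\cdots s_r\,t^{-\one}(A\cdot F_{\ell}\B)$. Cancelling $s_1\cdots s_r$ and applying $t^{\one}$, we get the first assertion. The second follows, since $F_{\ell}\B\subset A\,\ff^{\sv-\ell\one}$. \qed
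\bs\bs
\vbox{\centerline{\bf 3. Vanishing for logarithmic forms}
\bs\nin
In this section we bound $\ell(w)$ by a projective dimension, and then by the degrees of the $f_i$.}
\ms
Duality is used in a related way in \cite{Sa1}, \cite{MuPo2} to bound the generating level of Hodge filtrations.
\ms\vbox{\nin
{\bf Lemma~3.1.} {\it Let $w\in(\Q\cap(0,1])^r$, and put $w'=(w-\one)^*=(1+\ep)\one-w$ and $q=\ell(w)$. Then there is $k\in\N$ such that}
$$\Ext^{k+q}_{\Oc}(G^{w'}_k,\Oc)\ne 0,\qquad k+q\les n-1.$$}
\ms\nin
{\it Proof.} By (1.3.1), (1.1.2) and Grothendieck duality, we have for each $k$ a spectral sequence
$$E_1^{p,j}=H^j(Y,\Omega^p_{w-\one})\otimes_{\C}\bigl(\C[\xi,\sv]_{k-p}\bigr)^{\vee}\Longrightarrow\Ext^{p+j}_{\Oc}(G^{w'}_k,\Oc).
\leqno(3.1.1)$$
Here $\Omega^p_{w-\one}\cong\Omega^p_w$. Take the smallest $k$ with $H^q(Y,\Omega^k_w)\ne 0$. The terms with $p>k$ or $j>q$ vanish, and so does $E_1^{k-1,q}$. Hence $E_{\infty}^{k,q}=E_1^{k,q}\ne 0$. By (2.1.2), $G^{w'}_k$ is a submodule of the finite free module $\Gr^F_k\B$. So its projective dimension is at most $n-1$. \qed
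\ms\nin
{\bf 3.2.~Affine cones.} Assume $X=\C^n$, $r\ges 1$, and $1\les d_i:=\deg f_i\les e$. Let $\overline{Y}\to\bP^n$ be a projective log resolution of the closure of $D$ which is an isomorphism outside this closure. We take for $Y$ its part over $\C^n$.
\sk
Let $\widetilde{\Oc}=\C[x_0,\dots,x_n]$ and $\tX=\C^{n+1}$, and let $\widetilde{f}_i\in\widetilde{\Oc}$ be the homogenization of $f_i$. The total space $\tY$ of the pull-back of $\Oc_{\bP^n}(-1)$ to $\overline{Y}$ is a resolution for the $\widetilde{f}_i$ on $\tX$. The zero section is a component of the normal crossing divisor, and its linear form is $\sum_id_is_i$. Over $\{x_0\ne 0\}=\C^*\times X$ this resolution is $\C^*\times Y$.
\ms\vbox{\nin
{\bf Theorem~3.3.} {\it In the situation of $(3.2)$, let $w\in(\Q\cap(0,1])^r$. Then either $\ell(w)=0$, or}
$$\ell(w)+1\les n-\frac{n}{e}+\sum_i(1-w_i)\frac{d_i}{e}.$$}
\ms\nin
{\it Proof.} Put $q=\ell(w)$ and $c=\sum_i(1-w_i)d_i$, and assume $q\ges 1$. Let $G\subset\Gr^F\widetilde{\B}$ be the modules $G^{w'}\subset\Gr^F\B$ formed on $\tX$ for the $\widetilde{f}_i$.
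\sk
By the K\"unneth formula, $\ell(w)$ is the same for $X$ and for $\C^*\times X$. So Lemma~(3.1), applied to $\{x_0\ne 0\}$, gives $k$ such that $G_k[x_0^{-1}]$ has projective dimension at least $k+q$. This module is torsion-free and $\C^*$-equivariant, hence is the pull-back of a torsion-free module on $X$. Therefore
$$k+q\les n-1.
\leqno(3.3.1)$$
\sk
We call the degree defined by the $\C^*$-action the weight. Thus $x_j$ and $\ddd x_j$ have weight $1$. Give $\xi_j$ weight $-1$ and $s_i$ weight $0$. Then $\eta$ has weight $0$, and the spectral sequence (3.1.1) on $\tX$ respects the weights. (The factor $\ddd x$ omitted in (1.3.1) cancels against the dualizing sheaf of $\tX$.)
\sk
Locally over $\overline{Y}$, let $z$ be a fiber coordinate of $\tY$. It has weight $1$. A section of $\Omega^p_{w-\one}$ is a sum of forms of weight $0$ multiplied by powers $z^m$ with $m\ges\lceil-c\rceil$. So the cohomology of this sheaf has weights $\ges-c$. The dual of $\C[\xi,\sv]_{k-p}$ has weights $\ges 0$. By (3.1.1) we conclude that
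$$\text{every $\Ext^j_{\widetilde{\Oc}}(G_k,\widetilde{\Oc})$ has weights $\ges-c$.}
\leqno(3.3.2)$$
\sk
Let $j$ be the projective dimension of $G_k$, so that $j\ges k+q\ges 1$. The module $Q=\Gr^F_k\widetilde{\B}/G_k$ has projective dimension $j+1$. It is generated by the classes of the $u_a$ with $|a|=k$, which have weight $-\sum_ia_id_i\ges-ke$. So the last term of its minimal graded free resolution is generated in weights $\ges j+1-ke$. It follows that the nonzero module
$$\Ext^{j+1}_{\widetilde{\Oc}}(Q,\widetilde{\Oc})=\Ext^j_{\widetilde{\Oc}}(G_k,\widetilde{\Oc})$$
is generated in weights $\les ke-j-1$. Comparing with (3.3.2), we get $k+q+1\les j+1\les c+ke$. Together with (3.3.1), this gives
$$q+1\les c+k(e-1)\les c+(n-1-q)(e-1),$$
that is, $(q+1)e\les c+n(e-1)$. \qed
\bs\bs
\vbox{\centerline{\bf 4. $b$-Functions of hypersurface arrangements}
\bs\nin
In this section we deduce Theorems~1--3, leaving the optimality to Section~5.}
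\ms
The polynomial $b_f(s)$ is the least common multiple of its local versions, and is unchanged when $f$ is multiplied by a unit. So we may assume that we are in the situation of (1.1), that $f_i$ is a reduced equation of $D_i$, and that $f=\ff^{\mu}$. For Theorem~1 this needs no shrinking of $X$.
\ms\nin
{\bf 4.1.~Proof of Theorem~1.} Put $\rho=n-n/e$, and use the resolutions of (3.2) for all nonempty subfamilies. The first two cases of the theorem are exactly those with $\rho<2$. The number $\delta:=(2-\rho)e$ is then $2$ and $1$ respectively.
\sk\nin
{\bf Case 1 : $\rho<2$.} Take $\beta\in\Q$ with $1-\delta/d<\beta\les 1$. Then $\beta>0$, since $d\ges 2$. We have $\rho+(1-\beta)d/e<2$, so $\ell(\beta\one)=0$ by Theorem~(3.3). By Proposition~(1.3) and (2.1.2),
$$V^{\beta\one}=A\cdot F_0V^{\beta\one}\subset A\cdot F_0\B=A\,\ff^{\sv}.
\leqno(4.1.1)$$
Proposition~(1.5) gives $\max R_f<1+\beta$. Letting $\beta$ decrease, we get $\max R_f\les 2-\delta/d$.
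\sk\nin
{\bf Case 2 : $\rho\ges 2$.} Take a rational $\beta>\rho-1$, and write $\beta=\ell+1+\al$ with $\ell\in\N$ and $\al\in(0,1]$. If $\ell_I(\al\one)>0$, then $I\ne\emptyset$, and Theorem~(3.3) gives
$$\ell_I(\al\one)-|I|\les\rho-1-\al|I|<\beta-\al=\ell+1.$$
So (2.3.1) holds for $w=\al\one$, and Theorem~(2.3) gives (1.5.1). Hence $\max R_f<1+\beta$ for all such $\beta$, that is, $\max R_f\les\rho$. \qed
\ms\nin
{\bf 4.2.~Du Bois complexes.} For a reduced variety $Z$, let $\uO^p_Z$ be its $p$th Du Bois complex. We use the following facts, see \cite{DB}, \cite[Section~7.3]{PeSt}, and \cite{HuJo} for the torsion-freeness.
\sk\nin
(a) The complex $\uO^p_Z$ has coherent cohomology in degrees $\ges 0$, and ${\mathcal H}^0\uO^p_Z$ is torsion-free.
\sk\nin
(b) If $Z$ is smooth, then $\uO^p_Z=\Omega^p_Z$. If $Z$ has quotient singularities, then $\uO^p_Z$ is the sheaf of invariant $p$-forms on the local covers, which is maximal Cohen-Macaulay.
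\sk\nin
(c) There are distinguished triangles
$$\uO^p_{Z\cup Z'}\to\uO^p_Z\oplus\uO^p_{Z'}\to\uO^p_{Z\cap Z'}\buildrel{+1}\over\to,
\leqno(4.2.1)$$
$${\bf R}\pi_*\Omega^p_Y(\log E)(-E)\to\Omega^p_X\to\uO^p_D\buildrel{+1}\over\to,
\leqno(4.2.2)$$
where $Z,Z'$ are closed in $X$, and unions and intersections are reduced.
\ms\nin
{\bf 4.3.~Proof of Theorem~2.} (i) For a closed subset $Z\subset X$, write $\delta(Z)\ges m$ if the local cohomology $H^j_x(\uO^p_Z)$ vanishes for all $j<m$, all $p$, and all closed points $x$. Put $D_I=\bigcap_{i\in I}D_i$. Its components have dimension at least $n-|I|$. We claim that
$$\delta(D_I)\ges n-|I|.
\leqno(4.3.1)$$
For $|I|\les n-2$ this follows from the hypothesis and (b). For $|I|=n-1$ it follows from (a), since $D_I$ has no isolated point. For $|I|\ges n$ it is trivial.
\sk
For disjoint $I,J$ with $J\ne\emptyset$, put $Z_{I,J}=D_I\cap\bigcup_{j\in J}D_j$. Then $\delta(Z_{I,J})\ges n-|I|-1$ by induction on $|J|$. Indeed, the case $|J|=1$ is (4.3.1), and the inductive step follows from (4.2.1) and
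$$Z_{I,J}\cup Z_{I,\{j\}}=Z_{I,J\cup\{j\}},\qquad Z_{I,J}\cap Z_{I,\{j\}}=Z_{I\cup\{j\},J}.$$
Taking $I=\emptyset$, we get $\delta(D)\ges n-1$. So the first term of (4.2.2) has no local cohomology in degrees $<n$ at any closed point. By local duality, its dual ${\bf R}\pi_*\Omega^{n-p}_Y(\log E)$ has no cohomology in positive degrees. Thus $\ell(\one)=0$. Hence (4.1.1) holds with $\beta=1$, and Proposition~(1.5) gives $\max R_f<2$.
\sk
(ii) Let $x$ be an isolated point of $D_I$. We construct primes $0={\mathfrak p}_0\subset\dots\subset{\mathfrak p}_n$ of $\Oc_{X,x}$, with ${\mathfrak p}_k$ of height $k$, as follows. Since ${\mathfrak p}_{k-1}$ is not maximal, there is $i_k\in I$ with $f_{i_k}\notin{\mathfrak p}_{k-1}$. Let ${\mathfrak p}_k$ be a minimal prime over ${\mathfrak p}_{k-1}+(f_{i_k})$. There is a valuation ring of $\C(X)$ with a chain of primes lying over this chain. The values of $f_{i_1},\dots,f_{i_n}$ lie in different archimedean classes, so they are linearly independent. At the center $y\in\pi^{-1}(x)$ of the valuation, each $f_i$ is a unit times a monomial in the equations of the $E_{\si}$. So $n$ components of $E$ pass through $y$, and the matrix of the orders of the $f_{i_k}$ along them is invertible. In other words,
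$$\om=\frac{\ddd f_{i_1}}{f_{i_1}}\wedge\dots\wedge\frac{\ddd f_{i_n}}{f_{i_n}}$$
generates $\Omega^n_Y(\log E)$ at $y$.
\sk
Write $f\om=g\,\ddd x$ with $g\in\Oc$. Let $\varphi\ges 0$ be a test function equal to $1$ near $x$. Calculating on $Y$, we see that
$$\zeta(s)=\int|f|^{2s}|g|^2\varphi\,|\ddd x|^2=\int|f|^{2s+2}\varphi\,|\om|^2$$
converges for ${\rm Re}\,s>-1$, and is at least a positive multiple of $(s+1)^{-n}$ as $s$ decreases to $-1$. On the other hand, the functional equation expresses $b_f(s)b_f(s+1)b_f(s+2)|f|^{2s}$ as an element of $\D[s]$ applied to $f^3|f|^{2s}$, and the latter distribution is holomorphic near $s=-1$. Since $b_f(0)b_f(1)\ne 0$, the pole of $\zeta(s)$ at $-1$ has order at most $m_1$. So $m_1\ges n$. The opposite inequality always holds, see \cite[1.1]{Sa2}. \qed
\ms\nin
{\bf 4.4.~Proof of Theorem~3.} We shrink $X$ around a point, and keep only the components through it. We may then assume that any $\nu$ or fewer of the $\ddd f_i$ are linearly independent at every point of $X$. We first show that
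$$F_k\B\subset\sum_{|a|\les k,\ a_i=0\ (i\in J)}\D\,u_a\qquad\text{if}\quad|J|\les\nu,
\leqno(4.4.1)$$
$$F_k\B\subset\sum_{a\les m\one}\D\,u_a\qquad\text{if}\quad m\in\N,\ \ k\les m(\nu+1).
\leqno(4.4.2)$$
By (2.1.1) we can identify $\Gr^F\B$ with $\Oc[y_1,\dots,y_r]$, so that $u_a$ corresponds to $y^a$ and $\xi_j$ acts by $\sum_i(\dd_jf_i)y_i$. The fiber of $\Gr^F\B/(\xi)\Gr^F\B$ at a point $x$ is the ring of polynomial functions on
$$N_x=\Bigl\{y\in\C^r\Bigm|\sum_iy_i\,\ddd f_i(x)=0\Bigr\}.$$
By Nakayama's lemma and induction on $k$, it is enough to show that the relevant monomials span the degree $k$ part of this ring. Every nonzero vector of $N_x$ has at least $\nu+1$ nonzero coordinates. So the $y_i$ with $i\notin J$ span the dual of $N_x$, which gives (4.4.1).
\sk
For (4.4.2) we use the following fact (compare \cite[4.4]{Sa2}): if a list of linear forms has at least $k$ nonvanishing members at each nonzero vector, then the products of $k$ distinct members span the forms of degree $k$. This follows by induction on $k$, since the list spans the linear forms if $k\ges 1$, and deleting any one member leaves a list satisfying the hypothesis for $k-1$. We apply it to the list containing each $y_i$ exactly $m$ times.
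\sk
Now take a rational $\beta>(n-1)/(\nu+1)$. Then $\beta>1$, and we write $\beta=m+1+\al$ with $m\in\N$ and $\al\in(0,1]$. It is enough to show
$$\ell_I(\al\one)\les|I|+m(\nu+1)\quad\text{for every }I.
\leqno(4.4.3)$$
Indeed, Theorem~(2.3) and (4.4.2) then give $V^{(\al+1)\one}\subset A\,\ff^{\sv-m\one}$, which is equivalent to (1.5.1). Letting $\beta$ decrease, we get $\max R_f\les 1+(n-1)/(\nu+1)$.
\sk
If $|I|\les\nu$, the identity is a resolution, and $\ell_I(\al\one)=0$. Assume that (4.4.3) fails for some $I$ with $|I|>\nu$. We omit the index $I$, and write $r=|I|$. Put $\gamma=1+\ep-\al\les 1$. By Lemma~(3.1), there is $k$ such that $G^{\gamma\one}_k$ is not projective and
$$k\les n-2-r-m(\nu+1)<\nu+\al(\nu+1)-r\les\nu-(1-\al)r.$$
Since $\ep$ is small, $k\les\nu-\gamma r$. We will show that $F_k\B\subset V^{\gamma\one}$. Then $G^{\gamma\one}_k=\Gr^F_k\B$ is free, which is a contradiction.
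\sk
Fix $\si$, and number the $f_i$ so that the coefficients of $L_{\si}$ satisfy $c_1\ges\dots\ges c_r$. Since $D_1+\dots+D_{\nu}$ has normal crossings, we have $\kappa_{\si}\ges c_1+\dots+c_{\nu}$. If $|a|\les k$ and $a_1=\dots=a_{\nu}=0$, then
$$\kappa_{\si}-L_{\si}(a)-L_{\si}(\gamma\one)\ges\bigl((1-\gamma)\nu-k-\gamma(r-\nu)\bigr)c_{\nu+1}=(\nu-\gamma r-k)\,c_{\nu+1}\ges 0.$$
The same holds for every $\si'$ with $L_{\si'}$ proportional to $L_{\si}$. By (4.4.1) and (1.4)(iii), we therefore have $b_{\si}F_k\B\subset V^{\gamma\one}$, where $b_{\si}$ is a product of factors $L_{\si'}(\sv)+c$ with $L_{\si'}$ not proportional to $L_{\si}$. As $\si$ varies, the $b_{\si}$ have no common factor. So $F_k\B\subset V^{\gamma\one}$ by (1.4)(iv). \qed
\ms\nin
{\bf Remarks~4.5.} (i) Let $C$ be the bound in Theorem~1. By (1.5.2) and (4.1), the Bernstein-Sato ideal of $(f_1,\dots,f_r)$ contains the explicit polynomial
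$$\prod_{\si}\,\prod_{\kappa_{\si}\les c\les CL_{\si}(\one)}(L_{\si}(\sv)+c).$$
The lower limit $\kappa_{\si}$ goes back to Lichtin \cite{Li}. For the codimension one components of the zero locus, an upper limit with the bound (0.1) in place of $C$ is given in \cite{GuXi}.
\sk
(ii) Theorem~(2.3) also gives, for any $f$ with $n\ges 3$,
$$\max R_f\les n-\min_i\,{\rm lct}(X,D_i),$$
where lct is the log canonical threshold. Indeed, take a rational $\al\les 1$ with $1-\al<{\rm lct}(X,D_i)$ for all $i$. Lemma~(3.1) gives $\ell_I(\al\one)\les n-1$ for every $I$. If $|I|=1$, then $G^{w'}_0=\Oc$ by (1.4)(iii), and the lemma gives $\ell_I(\al\one)\les n-2$. So (2.3.1) holds with $\ell=n-3$, and $\max R_f<n-1+\al$.
\bs\bs
\vbox{\centerline{\bf 5. Optimality of the bounds}
\bs\nin
In this section we complete the proofs of Theorems~1 and 3 by giving examples.}
\ms\nin
{\bf 5.1.~Examples for Theorem~1.} For $g=x_1^e+\dots+x_m^e$ with $e\ges 2$, it is well known (see \cite{Ma}) that
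$$R_g=\{1\}\cup\{k/e\mid k\in\Z,\ m\les k\les m(e-1)\}.
\leqno(5.1.1)$$
So the first bound is attained by $x_1^d+x_2^d$, which is a product of linear forms. The third is attained by the product of $x_1^e+\dots+x_n^e$ with $d-e$ distinct affine linear functions not vanishing at the origin.
\sk
For $(n,e)=(3,2)$, let $f$ define the cone over the union $Z\subset\bP^2$ of a smooth conic and $d-2$ general lines. This curve has $d-1$ rational components and $2(d-2)+\binom{d-2}{2}$ nodes, so
$$\chi(\bP^2\setminus Z)=\tbinom{d-2}{2}+1.$$
Let $H$ be the eigenspace of the monodromy on the second cohomology of the Milnor fiber for the eigenvalue $\exp(-2\pi i(d-1)/d)$. It is the second cohomology of a nontrivial local system of rank one on $\bP^2\setminus Z$. Hence $\dim H\ges\chi(\bP^2\setminus Z)$. For the pole order filtration $P$, the subspace $P^2H$ is a quotient of the space of forms of degree $d-4$, see \cite[1.5 and (1.8.6)]{Sa2}. So $\dim P^2H\les\binom{d-2}{2}$, and $\Gr^p_PH\ne 0$ for some $p\les 1$. By \cite[Theorem~1.4(i)]{Sa2}, this nonvanishing implies $3-p-\frac{1}{d}\in R_f$. In view of (4.1), we get $\max R_f=2-\frac{1}{d}$.
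\ms\nin
{\bf 5.2.~Examples for Theorems~2 and 3.} We use the standard equivalence
$$\D f^{-\la}=\Oc[f^{-1}]f^{-\la}\iff R_f\cap(\la+\Z_{>0})=\emptyset.
\leqno(5.2.1)$$
(The left-hand side says that $s+\la$ is surjective on the torsion $\C[s]$-module $\Oc[f^{-1}][s]f^s/\D[s]f^s$. Its $(s+\la)$-primary part is a direct summand annihilated by a power of $s+\la$, and it vanishes exactly when the right-hand side holds.)
\sk
Let $0\les\nu\les n-2$ and $e>n$. On $\C^n$ with coordinates $x_1,\dots,x_{n-\nu},z_1,\dots,z_{\nu}$, put
$$g=x_1^e+\dots+x_{n-\nu}^e,\qquad z_0=g-z_1-\dots-z_{\nu},\qquad f=z_0z_1\cdots z_{\nu}.$$
Any $\nu$ of the components form a divisor with simple normal crossings. Set
$$\rho=(n-\nu)\Bigl(1-\frac{1}{e}\Bigr),\qquad\la=\frac{\nu-1+\rho}{\nu+1}.$$
Neither number is an integer. Following Dirichlet's integral over a simplex, define a $\C[x]$-linear map
$$\Phi:\Oc[f^{-1}]f^{-\la}\to\C[x][g^{-1}]\,g^{-\rho},\qquad\prod_{i=0}^{\nu}z_i^{c_i-1}\mapsto\frac{\prod_i\Gamma(c_i)}{\Gamma(\sum_ic_i)}\,g^{\sum_ic_i-1},$$
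where $c_i\in\Z-\la$. By the identity $\Gamma(c+1)=c\,\Gamma(c)$, this formula respects the relation $\sum_iz_i=g$, the map $\Phi$ commutes with the $\dd/\dd x_j$, and it annihilates the images of the $\dd/\dd z_i$ for $i\ges 1$. It is surjective, and it sends $\Oc f^{-\la}$ into $\C[x]\,g^{1-\rho}$. By (5.1.1) and (5.2.1), $g^{1-\rho}$ does not generate the target as a $\D$-module. Hence $f^{-\la}$ does not generate the source, and (5.2.1) gives
$$\max R_f\ges\la+1=\frac{n+\nu}{\nu+1}-\frac{n-\nu}{e(\nu+1)}.$$
Letting $e\to\infty$, we see that the constant in Theorem~3 is optimal. For $\nu=n-3$ we get $\max R_f>2$. So $n-2$ cannot be replaced by $n-3$ in Theorem~2(i).

\end{document}
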